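\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\snr}{\mathsf{r}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cross}{\sideset{}{'}\sum}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the cutoff for Gaussian mixtures]{A short proof of the cutoff for exact recovery of Gaussian mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yang found the sharp separation threshold for exact recovery in a $K$-component Gaussian mixture and proved that the semidefinite programming (SDP) relaxation of $K$-means attains it. We give short proofs of both their upper and lower bounds, based on the independence of the cluster means from the residuals. The same proofs cover unequal cluster sizes, and allow $K$ to be a small constant multiple of $\log n$.
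\end{abstract}
\maketitle

\section{Introduction}

Fix a partition of $[n]=\{1,\dots,n\}$ into $K\ge2$ clusters $G_1^*,\dots,G_K^*$ of sizes $n_1,\dots,n_K\ge 1$, and centers $\mu_1,\dots,\mu_K\in\R^p$. We observe
\begin{equation}\label{eq:model}
X_i=\mu_k+\varepsilon_i\quad(i\in G_k^*),\qquad \varepsilon_1,\dots,\varepsilon_n\ \text{i.i.d.}\ N(0,\sigma^2I_p),
\end{equation}
and wish to find the partition without error. The difficulty of this task is governed by
\[
\Delta=\min_{k\ne l}\|\mu_k-\mu_l\|\qquad\text{and}\qquad m=\min_{k\ne l}\frac{2n_kn_l}{n_k+n_l}.
\]

Maximum likelihood in~\eqref{eq:model} is $K$-means clustering. With $X=(X_1,\dots,X_n)$ and $A=X^TX$, its relaxation by Peng and Wei~\cite{PW} is
\begin{equation}\label{eq:sdp}
\max_{Z\in\sC_K}\langle A,Z\rangle,\qquad
\sC_K=\{Z\in\R^{n\times n}: Z\succeq0,\ Z\ge0,\ Z\one_n=\one_n,\ \tr Z=K\}.
\end{equation}
We say that the SDP \emph{achieves exact recovery} if its only maximizer is $Z^*=\sum_k n_k^{-1}\one_{G_k^*}\one_{G_k^*}^T$. Chen and Yang~\cite{CY} proved that for clusters of equal size, so that $m=n/K$, and for $K\lesssim\log n/\log\log n$, there is a cutoff at
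\begin{equation}\label{eq:cutoff}
\bD^2=4\sigma^2\left(1+\sqrt{1+\frac{p}{m\log n}}\right)\log n .
\end{equation}
Above it the SDP succeeds with high probability, and below it every estimator fails.

Their upper bound constructs a dual certificate and expands it in the noise variables $\varepsilon_i$. The resulting terms are controlled by a tail bound for unbounded empirical processes, Dudley's entropy integral and a uniform Hanson--Wright inequality. Their lower bound uses Slepian's inequality and treats four regimes of $(p,\Delta)$. Much of this effort is needed because each $\varepsilon_i$ is correlated with the mean of its own cluster. This suggests a question:
\begin{quote}
\emph{can the cutoff be derived from the empirical means and the residuals alone?}
\end{quote}

We show that it can. The residuals are independent of the empirical means, so their projections on the line through two empirical means are centered standard Gaussian samples, whatever the dimension. One algebraic identity reduces the success of the SDP to bounds on these projections, on the distances between the means, and on one operator norm. For the converse, we exchange the two points with the most unfavorable projections. The only concentration results used are the standard ones for the norm of a Gaussian vector and of a Gaussian matrix. Neither proof has a case distinction, and no result of~\cite{CY} is used.

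\subsection{Related work}
Ndaoud~\cite{Nd} obtained the sharp threshold for two symmetric components. The signal-to-noise ratio~\eqref{eq:snr} below is his, up to normalization, and Giraud and Verzelen~\cite{GV} had identified its order. Later work on variants of the SDP quotes the theorem of~\cite{CY} or reuses its dual argument~\cite{ZCY1,ZCY2}. We know of no earlier simplification of the proof.

Dual certificates for~\eqref{eq:sdp} go back to Awasthi et al.~\cite{ABC}. Our deterministic Lemma~\ref{lem:det} is closest to the criteria of Iguchi, Mixon, Peterson and Villar~\cite{IMPV} and of Li, Li, Ling, Strohmer and Wei~\cite{LLLSW}. The product of margins in~\eqref{eq:identity} is the blockwise rank-one certificate of~\cite{IMPV}, also used in~\cite{CY}, written on the primal side. The distances $h_{kl}$ and projections $\xi^{kl}$ are the quantities of~\cite{LLLSW}. The sufficient condition of~\cite{LLLSW} needs $\Delta^2\gtrsim\sigma^2p/m$ and so misses~\eqref{eq:cutoff} in high dimension. Lemma~\ref{lem:det} instead has the shape of their \emph{necessary} condition. Comparing a trace with the mass that $Z$ puts between clusters, as in~\eqref{eq:trace}, is familiar from primal analyses such as~\cite{GV}.

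The lower bound follows~\cite{Nd,CY} in putting a prior on the centers and showing that the posterior mode is wrong. We replace their Gaussian prior by the uniform law on a sphere, a standard device. Exchanging two labels is the argument of Abbe, Bandeira and Hall~\cite{ABH} for the stochastic block model. The independence of a Gaussian sample mean from the residuals is of course classical. What we add is the observation that it removes the technical part of both proofs, together with a deterministic criterion sharp enough to exploit this.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\op}$ for the operator norm, $\langle A,B\rangle=\tr(A^TB)$ and $x_+=\max(x,0)$. The relation $Z\succeq0$ means that $Z$ is symmetric and positive semidefinite, and $Z\ge0$ is meant entrywise. Put $\underline n=\min_kn_k$ and $s_{kl}=1/n_k+1/n_l$. Then $\max_{k\ne l}s_{kl}=2/m$ and $\underline n\le m\le2\underline n$. In all proofs we rescale so that $\sigma=1$.

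\section{Main result}

Define the signal-to-noise ratio
\begin{equation}\label{eq:snr}
\snr=\frac{\Delta^2/\sigma^2}{\sqrt{\Delta^2/\sigma^2+2p/m}} .
\end{equation}
Solving a quadratic inequality shows that, for $\tau>0$,
\begin{equation}\label{eq:quad}
\snr^2\ge8\tau\iff\Delta^2\ge4\sigma^2\tau\Big(1+\sqrt{1+p/(m\tau)}\Big).
\end{equation}
In particular $\Delta=\bD$ corresponds to $\snr^2=8\log n$. Since $\snr^2/\Delta^2$ increases with $\Delta$,
\begin{equation}\label{eq:scale}
\begin{aligned}
\Delta^2\ge(1+\alpha)\bD^2&\ \Longrightarrow\ \snr^2\ge8(1+\alpha)\log n,\\
\Delta^2\le(1-\alpha)\bD^2&\ \Longrightarrow\ \snr^2\le8(1-\alpha)\log n.
\end{aligned}
\end{equation}

\begin{thm}[Separation upper bound]\label{thm:upper}
Let $u>0$ and $Q=\sqrt n+\sqrt{2Ku}$. If
\begin{equation}\label{eq:hyp}
\snr\ge\sqrt{8(\log n+u)}+10\,Q\sqrt{2/m},
\end{equation}
then the SDP~\eqref{eq:sdp} achieves exact recovery with probability at least $1-2K^2e^{-u}$.
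\end{thm}

Two choices of $u$ give the upper bounds of~\cite{CY}.

\begin{cor}[The theorem of Chen and Yang]\label{cor:CY}
Let $\delta>0$ and $\beta\in(0,1)$ satisfy
\[
\log n\ge\frac{(1-\beta)^2}{\beta^2}\,\frac{100\,n}{m},\qquad
\delta\le\frac{\beta^2}{(1-\beta)^2}\,\frac1{200K},
\]
and suppose that
\[
\Delta^2\ge\frac{4\sigma^2(1+\delta)}{(1-\beta)^2}\left(1+\sqrt{1+\frac{(1-\beta)^2}{1+\delta}\,\frac{p}{m\log n}}\right)\log n .
\]
Then the SDP achieves exact recovery with probability at least $1-2K^2n^{-\delta}$.
\end{cor}

This contains \cite[Theorem~2.1]{CY}, with $C_1=100$, $C_2=1/200$, $C_4=2$ and any $C_3\ge0$. The hypotheses there are stronger in three ways: the leading factor is $1+2\delta$, a nonnegative term $C_3R_n$ is added under the square root, and $m\ge4(1+\delta)^2/\delta^2$ is required.

\begin{cor}\label{cor:cutoff}
Let $\alpha\in(0,1]$ and $m\ge3200\,n/(\alpha^2\log n)$. If $\Delta^2\ge(1+\alpha)\bD^2$, then the SDP achieves exact recovery with probability at least $1-2K^2n^{-\alpha/2}$.
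\end{cor}

For equal sizes the condition on $m$ reads $K\le\alpha^2\log n/3200$. Hence this implies \cite[Corollary~2.2]{CY}, where $K\le C_1\log n/\log\log n$ and the failure probability is a negative power of $\log n$. (The case $\alpha>1$ follows from $\alpha=1$.)

For the converse, fix the sizes $n_1,\dots,n_K$ and a number $\Delta>0$. Let $\Theta$ be the set of pairs $(G^*,\mu)$ with $|G_k^*|=n_k$ for all $k$ and $\|\mu_k-\mu_l\|\ge\Delta$ for all $k\ne l$. Partitions are compared up to relabeling of the clusters.

\begin{thm}[Separation lower bound]\label{thm:lower}
Let $\alpha\in(0,1)$ and $\underline n\ge n^{1-\alpha/4}$. If $\Delta^2\le(1-\alpha)\bD^2$, then
\[
\inf_{\widehat G}\ \sup_{(G^*,\mu)\in\Theta}\Prob(\widehat G\ne G^*)\ge1-c/n,
\]
where $\widehat G$ ranges over all estimators and $c$ depends only on $\alpha$.
\end{thm}

This implies \cite[Theorem~2.3]{CY}. That theorem assumes $K\le\log n$, uses~\eqref{eq:cutoff} with $n/K$ in place of $m$, takes the supremum over all sizes with $|n_k-n/K|\le C\sqrt{n\log n/K}$, and gives the bound $1-cK/n$. To deduce it, choose each $n_k$ in $\{\lfloor n/K\rfloor,\lceil n/K\rceil\}$. For large $n$ these sizes are admissible and $\underline n\ge n^{1-\alpha/4}$, while bounded $n$ is absorbed in $c$. Moreover $m\le n/K$, since $m$ is the harmonic mean of the two smallest sizes. As $\bD$ decreases in $m$, the separation hypothesis of Theorem~\ref{thm:lower} holds.

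\section{Semidefinite programming relaxation: a primal identity}\label{sec:det}

This section is deterministic. The matrix $Z^*$ lies in $\sC_K$ and is the orthogonal projection onto the span of the vectors $\one_{G_k^*}$. Put $\Pi=I_n-Z^*$ and let $\bX_k$ be the empirical mean of cluster $k$. The matrix $R=X\Pi$ has as its columns the residuals $R_i=X_i-\bX_k$, $i\in G_k^*$. Assume that the empirical means are distinct, as they are almost surely under~\eqref{eq:model}. For $k\ne l$ define $h_{kl}>0$ and $\xi^{kl}\in\R^n$ by
\[
h_{kl}=\|\bX_k-\bX_l\|,\qquad
\xi_i^{kl}=\begin{cases}\langle R_i,\bX_l-\bX_k\rangle/h_{kl},&i\in G_k^*,\\0,&i\notin G_k^*.\end{cases}
\]
So $\xi_i^{kl}$ is the displacement of $X_i$ from its own mean in the direction of $\bX_l$. Residuals sum to zero in each cluster, whence $\Pi\xi^{kl}=\xi^{kl}$. Finally let $q_k=\max_{l\ne k}\|\xi^{kl}\|$.

\begin{lem}[Deterministic criterion]\label{lem:det}
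Let $Q>0$ and $\rho$ satisfy $Q^2\ge\sum_kq_k^2$ and $\rho\ge\|R\|_{\op}+2Q$, and set
\[
\kappa_{kl}=\frac12\Big(h_{kl}-\frac{\rho^2s_{kl}}{h_{kl}}\Big).
\]
If $\kappa_{kl}\ge Q\sqrt{s_{kl}}$ and $\kappa_{kl}>\xi_i^{kl}$ for all $k\ne l$ and $i\in G_k^*$, then the SDP achieves exact recovery.
\end{lem}

We prove the lemma in the next two subsections. The symbol $\sum'$ denotes the sum over $k<l$, $i\in G_k^*$ and $j\in G_l^*$. For such indices we abbreviate $h_{kl},s_{kl},\kappa_{kl},\xi_i^{kl},\xi_j^{lk}$ to $h,s,\kappa,\xi_i,\xi_j$.

\subsection{Objective gap}
Let $Z\in\sC_K$ and $Y=\Pi Z\Pi\succeq0$. The trace and row-sum constraints give
\begin{equation}\label{eq:trace}
\tr Y=K-\langle Z^*,Z\rangle=\sum_k\frac1{n_k}\sum_{i\in G_k^*}\sum_{j\notin G_k^*}Z_{ij}=\cross s\,Z_{ij}.
\end{equation}
The row sums also give $\langle V^TV,I_n-Z\rangle=\frac12\sum_{i,j}Z_{ij}\|V_i-V_j\|^2$ for any matrix $V$ with columns $V_1,\dots,V_n$. The difference $\|X_i-X_j\|^2-\|R_i-R_j\|^2$ is zero within a cluster and equals $h^2-2h\xi_i-2h\xi_j$ between clusters. Taking $V=X$ and $V=R$, we get
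\[
\langle A-R^TR,\,I_n-Z\rangle=\cross(h^2-2h\xi_i-2h\xi_j)Z_{ij}.
\]
The right side vanishes at $Z=Z^*$, so $I_n$ may be replaced by $Z^*$ on the left. Since $RZ^*=0$ and $R=R\Pi$, this yields
\[
\langle A,Z^*-Z\rangle=\cross(h^2-2h\xi_i-2h\xi_j)Z_{ij}-\langle R^TR,Y\rangle .
\]
By the definition of $\kappa$,
\[
h^2-2h\xi_i-2h\xi_j=\frac{2h}{\kappa}(\kappa-\xi_i)(\kappa-\xi_j)+\rho^2s-\frac{2h}{\kappa}\xi_i\xi_j .
\]
We sum the second term using~\eqref{eq:trace}, and the third using $(\xi^{kl})^TZ\xi^{lk}=(\xi^{kl})^TY\xi^{lk}$. The result is
\begin{equation}\label{eq:identity}
\langle A,Z^*-Z\rangle=\cross\frac{2h}{\kappa}(\kappa-\xi_i)(\kappa-\xi_j)Z_{ij}+\langle W,Y\rangle,
\end{equation}
where $W$ is the symmetric matrix
\[
W=\rho^2I_n-R^TR-\sum_{k\ne l}\frac{h_{kl}}{\kappa_{kl}}\,\xi^{kl}(\xi^{lk})^T .
\]

\subsection{Optimality and uniqueness}
We claim that $W\succeq0$. As $\kappa>0$, we have $h>\rho\sqrt s$. Together with $\kappa\ge Q\sqrt s$ this gives
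\[
h=2\kappa+\rho^2s/h\le2\kappa+\rho\sqrt s\le(2+\rho/Q)\,\kappa .
\]
Let $v\in\R^n$ be a unit vector and $v_{(k)}$ its restriction to $G_k^*$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\ne l}|\langle\xi^{kl},v\rangle\langle\xi^{lk},v\rangle|\le\Big(\sum_kq_k\|v_{(k)}\|\Big)^2\le Q^2 .
\]
Hence $v^TWv\ge\rho(\rho-Q)-\|R\|_{\op}^2-2Q^2$. This is nonnegative because $\rho\ge\|R\|_{\op}+2Q$, which proves the claim.

Thus $\langle W,Y\rangle\ge0$, and every $Z_{ij}$ in the sum in~\eqref{eq:identity} has a strictly positive coefficient. It follows that $\langle A,Z\rangle\le\langle A,Z^*\rangle$, and that equality forces $Z_{ij}=0$ between clusters. In that case the row sums give $ZZ^*=Z^*Z=Z^*$. Then $Z-Z^*=Y$ is positive semidefinite with trace zero, so $Z=Z^*$. This proves Lemma~\ref{lem:det}. \qed

\section{Proof of Theorem~\ref{thm:upper}}

The following two lemmas serve both the upper and the lower bound. Their short proofs are in Section~\ref{sec:key}.

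\begin{lem}[Law of the projections]\label{lem:proj}
For $k\ne l$, the vector $(\xi_i^{kl})_{i\in G_k^*}$ has the law of $(g_i-\bar g)_{i\le n_k}$, where the $g_i$ are i.i.d.\ $N(0,1)$ and $\bar g$ is their average.
\end{lem}

\begin{lem}[Stability of the margin]\label{lem:psi}
For $x>0$ and $y\ge0$ let $\psi(x,y)=(x-y^2/x)_+$. Then
\[
\psi(x,y)\le\psi(x',y')+2(x-x')_++2(y'-y)_+\qquad(x,x'>0,\ y,y'\ge0).
\]
\end{lem}

Note that $\bX_k-\bX_l\sim N(\mu_k-\mu_l,s_{kl}I_p)$. Put $H_{kl}=(\|\mu_k-\mu_l\|^2+s_{kl}p)^{1/2}$. Then
\begin{equation}\label{eq:pop}
\psi\big(H_{kl},\sqrt{s_{kl}p}\big)=\frac{\|\mu_k-\mu_l\|^2}{\sqrt{\|\mu_k-\mu_l\|^2+s_{kl}p}}\ge\snr,
\end{equation}
with equality when $\|\mu_k-\mu_l\|=\Delta$ and $s_{kl}=2/m$.

Consider the following bounds, for all $k\ne l$ and $i\in G_k^*$:
\begin{enumerate}[(a)]
\item $\xi_i^{kl}<\sqrt{2(\log n+u)}$;
\item $\|\xi^{kl}\|\le\sqrt{n_k}+\sqrt{2u}$;
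\item $h_{kl}\ge H_{kl}-Q\sqrt{s_{kl}}$;
\item $\|R\|_{\op}\le\sqrt p+Q$.
\end{enumerate}
By Lemma~\ref{lem:proj}, each $\xi_i^{kl}$ is a centered Gaussian of variance at most one, so (a) fails with probability at most $n(K-1)e^{-\log n-u}=(K-1)e^{-u}$. By the same lemma, $\|\xi^{kl}\|$ is stochastically dominated by the norm of a standard Gaussian vector in $\R^{n_k}$. So Lemma~\ref{lem:vec} shows that (b) fails with probability at most $K(K-1)e^{-u}$. Since $Q\ge1+\sqrt{2u}$, it also shows that (c) fails with probability at most $\binom K2e^{-u}$. Lastly $R=\mathcal E\Pi$ with $\mathcal E=(\varepsilon_1,\dots,\varepsilon_n)$, so (d) fails with probability at most $e^{-u}$ by Lemma~\ref{lem:mat}. The sum of these four bounds is at most $2K^2e^{-u}$.

Suppose that (a)--(d) hold. We apply Lemma~\ref{lem:det} with $\rho=\sqrt p+3Q$. By (b) and the triangle inequality in $\R^K$ we have $\sum_kq_k^2\le Q^2$, and by (d) we have $\rho\ge\|R\|_{\op}+2Q$. By Lemma~\ref{lem:psi}, \eqref{eq:pop}, (c) and~\eqref{eq:hyp},
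\[
2(\kappa_{kl})_+=\psi\big(h_{kl},\rho\sqrt{s_{kl}}\big)\ge\snr-8Q\sqrt{s_{kl}}\ge2\sqrt{2(\log n+u)}+2Q\sqrt{s_{kl}} .
\]
In view of (a), both conditions on $\kappa_{kl}$ hold. This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:CY}]
Take $u=\delta\log n$ and put $\gamma=\beta/(1-\beta)$. By~\eqref{eq:quad} with $\tau=(1+\gamma)^2(1+\delta)\log n$, the separation hypothesis says that $\snr\ge(1+\gamma)\sqrt{8(\log n+u)}$. The other two hypotheses say that $n/m$ and $2Ku$ are at most $\gamma^2\log n/100$. As $m\ge1$, we get $10Q\sqrt{2/m}\le\gamma\sqrt{8\log n}$, and~\eqref{eq:hyp} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
Take $u=\frac\alpha2\log n$. Since $K\le2n/m\le\log n$, we have $2Ku\le\log^2n\le n$ and so $Q\le2\sqrt n$. Therefore
\[
10Q\sqrt{2/m}\le\tfrac\alpha2\sqrt{\log n}\le\sqrt{8(1+\alpha)\log n}-\sqrt{8(1+\alpha/2)\log n},
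\]
and~\eqref{eq:hyp} follows from~\eqref{eq:scale}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

By enlarging $c$, we may assume that $n$ exceeds a constant depending only on $\alpha$. Number the clusters so that $s:=s_{12}=2/m$.

\medskip
\noindent{\bf The posterior mode.} We define a prior on $\Theta$. Fix $G_3^*,\dots,G_K^*$, and let $(G_1^*,G_2^*)$ be a uniformly random split of the remaining indices into sets of sizes $n_1$ and $n_2$. Independently, draw $\theta$ uniformly from the sphere of radius $\Delta$ in $\R^p$. With $e_1$ the first coordinate vector, set
\[
\mu_1=\frac{\theta}{sn_1},\qquad\mu_2=-\frac{\theta}{sn_2},\qquad\mu_k=k\Delta e_1\quad(k\ge3).
\]
Then $\mu_1-\mu_2=\theta$ and $\|\mu_1\|,\|\mu_2\|\le\Delta$, so the separation constraint holds.

For a candidate split, let $D$ be the empirical mean of its first part minus that of its second. Up to a factor depending on neither the split nor $\theta$, the likelihood is $\exp(\langle\theta,D\rangle/s)$. By rotation invariance, the posterior probability of the split is proportional to $\E_\theta\cosh(\|D\|\langle\theta,e_1\rangle/s)$, which is strictly increasing in $\|D\|$. (If $n_1=n_2$, each partition arises from two splits with the same $\|D\|$.) No estimator has a larger average success probability than the posterior mode, and the mode is correct only if the true split maximizes $\|D\|$. It therefore suffices to show that, for every fixed $\theta$ and $G^*$, the true split maximizes $\|D\|$ with probability at most $6/n$.

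\medskip
\noindent{\bf One exchange.} The true split has $D=\bX_1-\bX_2$ and $\|D\|=h:=h_{12}$. Exchanging $i\in G_1^*$ with $j\in G_2^*$ turns $D$ into $D'=D-s(X_i-X_j)$. Since $\langle D,X_i-X_j\rangle=h(h-\xi_i^{12}-\xi_j^{21})$,
\begin{equation}\label{eq:swap}
\frac{\|D'\|^2-\|D\|^2}{2sh}=\xi_i^{12}+\xi_j^{21}-\Big(h-\frac{y_{ij}^2}{h}\Big),\qquad y_{ij}=\sqrt{s/2}\,\|X_i-X_j\| .
\end{equation}
Here $\sqrt{s/2}\,(X_i-X_j)$ is Gaussian with covariance $sI_p$. Apply Lemma~\ref{lem:vec} with $u=3\log n$, and take a union bound. With probability at least $1-2/n$,
\[
h\le H_{12}+\sqrt{6s\log n}\qquad\text{and}\qquad\min_{i\in G_1^*,\,j\in G_2^*}y_{ij}\ge\sqrt{sp}-\sqrt s\,\big(1+\sqrt{6\log n}\big).
\]
On this event, Lemma~\ref{lem:psi}, the equality case of~\eqref{eq:pop} and~\eqref{eq:scale} give, for all such $i,j$,
\begin{equation}\label{eq:margin}
h-y_{ij}^2/h\le\psi(h,y_{ij})\le2\sqrt{(2-2\alpha)\log n}+2\sqrt s\,\big(1+2\sqrt{6\log n}\big).
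\end{equation}

Next put $x=\sqrt{(2-\alpha)\log n}$, and let $g_i$ and $\bar g$ be as in Lemma~\ref{lem:proj}, for $k\in\{1,2\}$. The Mills ratio bound gives
\[
n_k\,\Prob(g_1>x)\ge n_k\,\frac{x\,e^{-x^2/2}}{\sqrt{2\pi}\,(1+x^2)}\ge\frac{x\,n^{\alpha/4}}{\sqrt{2\pi}\,(1+x^2)}\ge\log n
\]
for large $n$. Hence $\Prob(\max_ig_i\le x)\le1/n$. Also $\Prob(\bar g>\sqrt{2s\log n})\le1/n$, since $\bar g$ has variance at most $s$. By Lemma~\ref{lem:proj}, with probability at least $1-4/n$ there are $i\in G_1^*$ and $j\in G_2^*$ such that
\begin{equation}\label{eq:extreme}
\xi_i^{12}+\xi_j^{21}\ge2\sqrt{(2-\alpha)\log n}-2\sqrt{2s\log n}.
\end{equation}
As $s\le2n^{-3/4}$, the right side of~\eqref{eq:extreme} exceeds that of~\eqref{eq:margin} once $n$ is large in terms of $\alpha$. By~\eqref{eq:swap}, with probability at least $1-6/n$ some exchange strictly increases $\|D\|$. \qed

\section{Discussions}

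\noindent{\bf Unequal cluster sizes.} It is asked in \cite[Section~6]{CY} whether the threshold remains sharp for unbalanced clusters. The size condition of Corollary~\ref{cor:cutoff} implies that of Theorem~\ref{thm:lower}. So~\eqref{eq:cutoff}, with the harmonic mean $m$, is the minimax cutoff for all size profiles with $\underline n\log n/n\to\infty$, and the SDP attains it. For smaller clusters we have no matching upper bound.

\medskip
\noindent{\bf Number of clusters.} For equal sizes, the correction $10Q\sqrt{2/m}$ in~\eqref{eq:hyp} is of order $\sqrt K$ when $u\le n/K$. It competes with the main term when $K\asymp\log n$. Our results do not address the conjecture of~\cite{CY} that the threshold is computationally out of reach for $K\gg\log n$.

\medskip
\noindent{\bf Other noise distributions.} Lemma~\ref{lem:det} holds for arbitrary data. Lemma~\ref{lem:proj}, on the other hand, relies on Gaussian noise, so other distributions would need a substitute for it.

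\section{Proof of key lemmas}\label{sec:key}

\subsection{Proof of Lemma~\ref{lem:proj}}
The rows of $\mathcal E=(\varepsilon_1,\dots,\varepsilon_n)$ are independent $N(0,I_n)$ vectors, and $Z^*$ and $\Pi$ are complementary orthogonal projections. Hence $\mathcal EZ^*$ and $R=\mathcal E\Pi$ are independent. The empirical means are functions of $\mathcal EZ^*$, so the unit vector $w=(\bX_l-\bX_k)/h_{kl}$ is independent of $R$. For every fixed unit vector $w$ we have $R^Tw=\Pi\mathcal E^Tw$ with $\mathcal E^Tw\sim N(0,I_n)$. Condition on $w$ and restrict to $G_k^*$, where $\Pi$ acts by subtracting the average. \qed

\subsection{Proof of Lemma~\ref{lem:psi}}
The function $\psi$ is continuous and vanishes for $x\le y$. For $x>y$ its partial derivatives are $1+y^2/x^2\in[1,2]$ and $-2y/x\in[-2,0]$. Thus $\psi$ is nondecreasing in $x$, nonincreasing in $y$, and $2$-Lipschitz in each variable. Change the two variables one at a time. \qed

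\section{Supporting lemmas}

\begin{lem}[Norm of a Gaussian vector]\label{lem:vec}
Let $V\sim N(\nu,sI_d)$ and $H=(\|\nu\|^2+sd)^{1/2}$. For every $u>0$,
\[
\Prob\big(\|V\|>H+\sqrt{2su}\big)\le e^{-u},\qquad\Prob\big(\|V\|<H-\sqrt s\,(1+\sqrt{2u})\big)\le e^{-u}.
\]
\end{lem}

\begin{proof}
An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$, and it deviates from its mean by more than $L\sqrt{2u}$ in a given direction with probability at most $e^{-u}$ \cite[Theorems~3.20 and~5.6]{BLM}. This applies to $\|V\|$ with $L=\sqrt s$. Since $\E\|V\|^2=H^2$, the variance bound gives $H-\sqrt s\le\E\|V\|\le H$.
\end{proof}

\begin{lem}[Norm of a Gaussian matrix {\cite[Theorem~II.13]{DS}}]\label{lem:mat}
For a $p\times n$ matrix $\mathcal E$ of independent standard Gaussians and every $u>0$,
\[
\Prob\big(\|\mathcal E\|_{\op}>\sqrt p+\sqrt n+\sqrt{2u}\big)\le e^{-u}.
\]
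\end{lem}

\end{document}
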